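\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Exact Competitive Ratio of Online Vertex Cover\\ on $k$-Partite Graphs under Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge2$, we determine the optimal competitive ratio of randomized integral algorithms for online vertex cover when each vertex arrives with its color in a proper $k$-coloring.
The ratio is an explicit constant $1+\beta_k$, approximately $1.9008$, $1.9675$ and $1.9846$ for $k=2,3,4$, and equal to $2-(0.1460\ldots+o(1))/k^2$ for large $k$.
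All lower bounds hold on bipartite graphs and against an oblivious adversary, so each strengthens Lu's bound $1+\sqrt e/2\approx1.8244$ for integral algorithms.
The case $k=2$ covers fractional algorithms as well, and the limit $k\to\infty$ gives ratio $2$ when no coloring is revealed.
The adversary lets the posterior odds of a hidden independent set follow a random walk, and it repeatedly merges components of unknown relative orientation.
A concave potential reduces the analysis to a tangent-line inequality.
A random-threshold algorithm attains the bound for every $k$.
\end{abstract}

\section{Introduction}

Online vertex cover asks for a cover of a graph that is disclosed one vertex at a time, each vertex together with its edges to earlier ones.
The cover must be feasible after every arrival, and it may only grow.
Its final size is compared with that of a minimum cover.
Taking both ends of a greedy maximal matching gives ratio $2$.

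\citet{WW} obtained ratio about $1.9008$ for fractional covers and proved a lower bound of about $1.753$.
\citet{Lu} raised the lower bound to $1+\sqrt e/2\approx1.8244$, for randomized integral and fractional algorithms on bipartite graphs.
A fractional cover of a bipartite graph can be rounded online without loss, provided that each arriving vertex announces its side.
With three announced classes in place of two, this rounding is unavailable, and we know of no earlier integral algorithm with ratio below $2$.
Offline, a given $k$-coloring yields a $(2-2/k)$-approximation \citep{Hochbaum}.

Two neighboring questions have been settled.
The Wang--Wong constant is optimal for fractional matching under vertex arrivals \citep{Tang}, and ratio $2$ is optimal for vertex cover under edge arrivals \citep{TZ}.

\paragraph{Our result.}
Call an input \emph{$k$-colored} if each vertex arrives with a color in $\{1,\dots,k\}$ and adjacent vertices have different colors.
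Put $m=k-1$. For $D>0$ let
\[
P(t)=D+t(1-t),\qquad \tau=\frac{1-(m^2-1)D}{m^2+1},
\]
and define
\begin{equation}\label{eq:beta}
\beta_k=\min_{D>0:\ \tau>0}\ m\sqrt{P(\tau)}\,\exp\left(\int_0^\tau\frac{t\,dt}{P(t)}\right).
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] For every $c<1+\beta_k$ and every randomized integral algorithm, there is a finite $k$-colored input, with a bipartite graph and independent of the random seed, on which $\E[\ALG]>c\OPT$.
\item[(ii)] Some randomized integral algorithm is $(1+\beta_k)$-competitive on all $k$-colored inputs.
\end{enumerate}
Moreover, $\beta_k<1$ and $\beta_k=1-(\gamma+o(1))/k^2$. Here $\gamma=d_*-d_*^2/2\approx0.1460$, where $d_*\in(0,1)$ solves $d-\ln d=2$.
\end{theorem}

Numerically, $\beta_2\approx0.9008$, $\beta_3\approx0.9675$ and $\beta_4\approx0.9846$.
The theorem has the following consequences for the usual model.

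\begin{corollary}\label{cor:plain}
Suppose that no coloring is supplied.
\begin{enumerate}
\item[(a)] On bipartite graphs, no randomized fractional algorithm has ratio below $1+\beta_2$, and no randomized integral algorithm has ratio below $2$.
\item[(b)] On bipartite graphs with a known number $n$ of vertices, the optimal randomized integral ratio lies between $2-O(\log\log n/\log n)$ and $2-\Omega(1/\log^2n)$.
\item[(c)] On graphs with a known degree bound $\Delta$, that ratio is at most $2-(\gamma+o(1))/\Delta^2$.
\end{enumerate}
\end{corollary}

\paragraph{Proof idea.}
The adversary hides a bipartition $(I,C)$ and tries to make the algorithm buy about $\beta_k|C|$ vertices of $I$.
The graph consists of many components, in each of which either side is equally likely to be in $I$.
In an \emph{episode}, the odds for one component follow a random walk while new vertices arrive.
The walk ends when the odds are even again or when the truth is disclosed.
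Components with even odds are then merged.
The algorithm cannot foresee their relative orientations, so the vertices it has left uncovered end up evenly split between the two sides.

The state of the algorithm in a component is therefore one number per color.
An uncovered vertex obstructs arrivals of the other $k-1$ colors.
We spread the uncovered vertices as evenly as possible over the colors they obstruct, and use the resulting loads to define a potential.
The arrivals are tuned so that, in every state, the amortized cost is at least about $\beta_k$ per new vertex of $C$.

\paragraph{Relation to previous bounds.}
The constant $1+\beta_2$ is that of \citet{WW}.
Our algorithm extends their water-filling and charging argument, and the outer parts of our profile solve their differential equation.
The step that turns cost on a hidden independent set into a lower bound is taken from \citet{TZ}, who build on the blueprints of \citet{AJX}; it is close to the extension lemma of \citet{Lu}.
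Merging components in an unfavorable orientation is a standard device in online coloring; see \citet{GKMZ}.

The arXiv record of \citet{Lu} now bears the title \emph{Tight Lower Bounds for Online Vertex Cover under Vertex Arrivals}.
We have seen only the version proving $1+\sqrt e/2$, and we claim no priority for the two endpoint statements in Corollary~\ref{cor:plain}(a).
Our main contribution is the exact ratio, lower bound and algorithm, for every $k\ge3$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:profile} constructs the functions used in both bounds.
Section~\ref{sec:episode} analyzes one episode.
Section~\ref{sec:witness} assembles episodes into a finite input.
Section~\ref{sec:alg} gives the algorithm and completes the proofs, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

An algorithm is $c$-competitive if $\E[\ALG]\le c\OPT$ on every finite input.
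We write $S$ for its cover, $x\vee y=\max\{x,y\}$, $x\wedge y=\min\{x,y\}$ and $x^+=x\vee0$.

A vertex is \emph{rejected} if it lies in $S$ immediately after its arrival is processed, and \emph{accepted} otherwise.
It is \emph{alive} if it was accepted and no later neighbor has been accepted.
All other vertices are \emph{dead}.
By feasibility, every dead vertex lies in $S$.

\begin{lemma}[Completion]\label{lem:completion}
Consider a finitely supported distribution of $k$-colored inputs, each with a partition of its vertices into independent sets $I$ and $C$.
Let $\lambda\ge0$, and suppose that every deterministic algorithm has $\E|S\cap I|>\lambda\E|C|$.
Then every randomized algorithm has $\E[\ALG]>(1+\lambda)\OPT$ on some fixed bipartite $k$-colored input.
\end{lemma}

\begin{proof}
Finish the input by giving each vertex of $C$ a new leaf of another color.
The graph stays bipartite, and $\OPT\le|C|$.
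The new edges are disjoint and avoid $I$, so $\ALG\ge|C|+|S\cap I|$.
Hence $\ALG-(1+\lambda)\OPT$ has positive mean over the input and the seed.
It therefore has positive mean over the seed for some input.
\end{proof}

\section{The Critical Profile}\label{sec:profile}

Fix $k$ and write $\beta=\beta_k$.

\begin{lemma}[Minimizer]\label{lem:min}
The minimum in \eqref{eq:beta} exists, is less than $1$, and equals $1-(\gamma+o(1))/k^2$.
A minimizing $D$ satisfies
\begin{equation}\label{eq:stationary}
\int_0^\tau\frac{t\,dt}{P(t)^2}=\frac1{(m^2+1)P(\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative of the objective with respect to $D$ is the right side of \eqref{eq:stationary} minus the left side.
As $D\to0$, this derivative tends to $-\infty$ and the objective tends to $1$.
At the other end of the range, the objective tends to $m/\sqrt{m^2-1}>1$, or to $\infty$ if $m=1$.
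So the minimum is interior and less than $1$, and \eqref{eq:stationary} holds.

For the asymptotics put $D=d/m^2$.
We have $(m^2+1)^2P(\tau)=m^2+4m^2D-(m^2-1)^2D^2$, and $P(t)=(D+t)(1+O(m^{-2}))$ on $[0,\tau]$.
Uniformly in $d$, this gives
\[
m\sqrt{P(\tau)}=1+\frac{2d-d^2/2-1+o(1)}{m^2},\qquad
\int_0^\tau\frac{t\,dt}{P(t)}=\frac{1-d+d\ln d+o(1)}{m^2}.
\]
The minimum of $d-d^2/2+d\ln d$ on $(0,1]$ is $-\gamma$, attained at $d_*$.
\end{proof}

\subsection{Paired levels}

Fix a minimizing $D$. On $[0,\tau]$ define
\[
g(t)=\beta\exp\left(-\int_0^t\frac{s\,ds}{P(s)}\right),\qquad f=\frac Pg,\qquad a=\frac tf,\qquad b=\frac{1-t}g.
\]
Direct calculation gives
\begin{equation}\label{eq:ode}
f'=b,\qquad g'=-a,\qquad 1-ab=\frac DP,\qquad a'=\frac D{fP},\qquad b'=-\frac D{gP}.
\end{equation}
Thus $a$ increases from $0$ to $a_*=a(\tau)$, and $b$ decreases from $1/\beta$ to $b_*=b(\tau)$.
By \eqref{eq:beta}, $g(\tau)^2=m^2P(\tau)$.
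The definition of $\tau$ gives $m^2P(\tau)-(1-\tau)^2=P(\tau)-m^2\tau^2>0$.
Consequently
\begin{equation}\label{eq:junction}
g(\tau)=m^2f(\tau),\qquad 1-a_*^2=m^2(1-b_*^2)>0,
\end{equation}
and in particular $a_*\le b_*<1$.

Call $[0,a_*)$, $[a_*,b_*]$ and $(b_*,1/\beta]$ the \emph{lower}, \emph{middle} and \emph{upper} ranges.
Put $r(z)=z$ on the middle range, and $r(a(t))=b(t)$, $r(b(t))=a(t)$ for $t<\tau$.
On the two outer ranges, $r$ is a decreasing involution.
Let $\alpha=r(1)\in(0,a_*)$.
If $b(t_1)=1$, then $g\ge1-t_1$ on $[0,t_1]$ and $t_1\le1/(m^2+1)$, so
\begin{equation}\label{eq:guard}
m^2\int_1^{1/\beta}\frac{dw}{1-w\,r(w)}=m^2\int_0^{t_1}\frac{dt}{g(t)}\le\frac{m^2t_1}{1-t_1}\le1.
\end{equation}

\subsection{The arrival distribution}

Let $\chi(t)=\beta\int_0^t s\,P(s)^{-2}\,ds$, $X=g\chi$ and $Y=\beta/g-f\chi$. Then
\[
X(0)=0,\qquad Y(0)=1,\qquad X'=tY/f^2,\qquad Y'=-b\chi .
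\]
Equations \eqref{eq:stationary} and \eqref{eq:junction} give $Y(\tau)=X(\tau)>0$.
Hence $Y$ is positive and decreasing, and $X$ is increasing.
Define $G,\theta,\mu$ as follows.
\[
\begin{array}{c|ccc}
 & z=a(t)\text{ lower} & z\text{ middle} & z=b(t)\text{ upper}\\ \hline
G(z) & X(t)/m & \frac{X(\tau)}m\sqrt{\frac{1-a_*^2}{1-z^2}} & Y(t)\\
\theta(z) & G(r(z))/m & G(a_*) & G(r(z))\\
\mu(z) & 1 & G(z)/G(a_*) & m
\end{array}
\]
By \eqref{eq:junction}, all three functions are continuous.
The function $G$ is a distribution function on $[0,1/\beta]$, and $\theta$ is nonincreasing.
Also $1\le\mu\le m$, and $(1-z)\mu(z)$ is strictly decreasing on $[0,1]$.
Using \eqref{eq:ode}, one checks on each range that
\begin{equation}\label{eq:profile}
\bigl(1/z-r(z)\bigr)G'(z)=\mu(z)\theta(z),\qquad \mu(z)\,\theta(r(z))=G(z).
\end{equation}
In particular, $G'(z)/z$ is bounded. Put
\[
A(\lambda)=\int_\lambda^{1/\beta}\frac{dG(z)}z,\qquad \Theta(p)=\int_\alpha^p\theta(w\vee\alpha)\,dw .
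\]
The function $\Theta$ is increasing and concave on $[0,1]$.

\begin{lemma}[Tangent inequality]\label{lem:tangent}
For $\lambda\in[\alpha,1]$ and $p\in[0,1]$,
\[
A(\lambda)+p\,G(\lambda)\ge\beta+\mu(\lambda)\bigl(\Theta(p)-\Theta(\lambda)\bigr).
\]
Moreover, $\alpha<\beta$.
\end{lemma}

\begin{proof}
As functions of $p$, the left side is affine and the right side is concave.
By \eqref{eq:profile}, their slopes agree at $p=r(\lambda)\in[\alpha,1]$.
It therefore suffices to show that
\[
E(\lambda)=A(\lambda)+r(\lambda)G(\lambda)-\mu(\lambda)\bigl(\Theta(r(\lambda))-\Theta(\lambda)\bigr)
\]
equals $\beta$.
By \eqref{eq:profile}, $E'=0$ inside each range.
The jumps of $r$ at $\lambda\in\{a_*,b_*\}$ do not affect $E$, because $\mu(\lambda)\theta(w)=G(\lambda)$ for all $w\in[a_*,b_*]$.
So $E$ is constant, with value
\[
A(b_*)+b_*G(b_*)=\int_0^\tau\chi\,dt+(1-\tau)\chi(\tau)=\beta\int_0^\tau\frac{t(1-t)}{P^2}\,dt .
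\]
Now $t(1-t)/P^2=(1+2D)t/P^2-\bigl((t+D)/P\bigr)'$ and $\tau+D=(1+2D)/(m^2+1)$.
By \eqref{eq:stationary}, the last integral is $1$.

Finally, $A(b_*)\ge\beta(1-G(b_*))$, so $E(b_*)=\beta$ implies $b_*\le\beta$. Hence $\alpha<\beta$.
\end{proof}

\section{A Random-Walk Episode}\label{sec:episode}

A \emph{component} has two sides, each an independent set; it need not be connected.
One side lies in $I$ and the other in $C$.
At the start of an episode both assignments are equally likely, given the public history.
A vertex added to one side is joined to all present vertices of the other side whose color differs from its own.

Throughout this section the algorithm is deterministic.
Numbers of vertices are nonnegative reals, to be scaled to integers later.

\subsection{The walk}

Fix a large integer $J$ and put $\rho=1-1/J$.
In this section $o(1)$ refers to $J\to\infty$ and is uniform over algorithms and their states.
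The \emph{levels} are $0$ and $\rho^i$ for $0\le i\le J^2$.
Let $Q$ be the law of the walk that starts at $\rho$, steps to an adjacent level with the probabilities that make it a martingale, and stops at $0$ or $1$.
From level $y<1$, it visits a level $w\le y$ with probability $(1-y)/(1-w)$.

The adversary draws a complete path $\pi$ and a role in $\{C,I\}$, with probabilities proportional to the \emph{weights}
\[
W(\pi,C)=\frac{Q(\pi)}{1-\rho},\qquad W(\pi,I)=\frac{Q(\pi)}{1-\rho}\,\ind{\pi\text{ ends at }1}.
\]
It announces the side having this role as the \emph{low} side, and keeps the role secret.
The other side is \emph{high}.
The announcement is independent of the path and the role, and we condition on it.

The path is then revealed step by step.
A \emph{node} is a prefix at which the walk has not stopped.
At each node the adversary may release a batch on each side, one after the other.
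A batch has equally many vertices of every color.
Optional stopping gives the following facts.

\begin{enumerate}
\item[(W1)] The total weight is $\Lambda=(1+\rho)/(1-\rho)$.
Ending at $0$ has weight $1$.
Visiting a level $y\le\rho$ with role $I$ has weight $y/(1-y)$.
\item[(W2)] At a node of level $y$, the posterior \emph{odds} $\Pr[v\in I]/\Pr[v\in C]$ are $y$ on the low side and $1/y$ on the high side.
If the walk ends at $1$, they are even again.
\item[(W3)] If the low side lies in $C$, the walk has law $Q$.
If the high side lies in $C$, the walk ends at $1$.
The path from a node to its first visit to a given positive level, conditioned on that visit, has the same law under both roles.
\end{enumerate}

\subsection{The batches}

We build batches from infinitesimal \emph{packets}, each with a \emph{label} $z\in(0,1/\beta]$.
The \emph{mass} of a packet is $\Lambda$ times the expected number of vertices of one color that it adds to $C$.

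For $z\le\rho$, let $\hat z$ be the least level that is at least $z$.
For $z>1$, let $\hat z$ be the least reciprocal of a level that is at least $z$.
Since $\alpha<\beta$, for large $J$ we have $\hat\alpha<1/\hat z$ for all $z\in(1,1/\beta]$.

For $w<\alpha$ and $1<z\le1/\beta$, define $\varphi(z,w)=(1-1/z)/(1-w)\in[0,1]$ and
\begin{equation}\label{eq:theta0}
\theta_0(w)=\theta(w)-\frac1m\int_1^{r(w)}\varphi(z,w)\,dG(z)
=\theta(\alpha)+\frac1m\int_1^{r(w)}\bigl(1-\varphi(z,w)\bigr)\,dG(z).
\end{equation}
Put $\theta_0=\theta$ on $[\alpha,1]$.
Then $\theta_0$ is continuous, positive and nonincreasing on $[0,1]$.
Let $\Theta_0(p)=\int_\alpha^p\theta_0$.
This function is concave, is at most $\Theta$, and equals $\Theta$ on $[\alpha,1]$.

Packets are generated by three rules.
\begin{enumerate}
\item[(R1)] For each $z\le\rho$, a \emph{primary} packet with label $z$ is released on the high side at the first visit to $\hat z$.
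Its mass is $(\theta_0(z)/\theta(z))\,dG(z)$.
\item[(R2)] A packet with label $z<\alpha$ has a child with label $w$ for each $w\in(1,r(z))$.
The child is released on the low side at the next visit to $1/\hat w$.
Its mass, per unit mass of the parent, is $m\,dw/(1/w-r(w))$.
\item[(R3)] A packet with label $z>1$ has a child with label $w$ for each $w\in(0,r(z))$.
The child is released on the high side at the next visit to $\hat w$.
Its mass, per unit mass of the parent, is $\varphi(z,w)\,dw/\bigl(m(1/w-r(w))\bigr)$.
\end{enumerate}
In each rule, the same number of vertices is used at every node where the specified visit can occur.
The prescribed mass determines this number.
A batch is the union of all packets released at its node on its side.
The next lemma shows in particular that every batch is finite.

\begin{lemma}[Total mass]\label{lem:mass}
Summed over all generations, the mass of packets with label in $dz$ is $dG(z)$, except that labels in $(\rho,1]$ are absent.
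\end{lemma}

\begin{proof}
Labels in $[\alpha,\rho]$ occur only in (R1).
Let $\nu$ be $dG$ restricted to $(0,\alpha)\cup(1,1/\beta]$, and let $\nu_0$ be the primary mass on $(0,\alpha)$.
Let $\mathcal T$ send a measure on labels to the measure of its children.

By \eqref{eq:profile} and \eqref{eq:theta0}, $\mathcal T\nu$ has density $G'(w)$ for $w>1$, and density $(1-\theta_0(w)/\theta(w))G'(w)$ for $w<\alpha$.
Thus $\nu=\nu_0+\mathcal T\nu$.
On $(0,\alpha)$ we have $\theta_0\ge G(1)/m$ and $\theta\le1/m$, so $\mathcal T^2\nu\le(1-G(1))\nu$.
It follows that $\sum_{i\ge0}\mathcal T^i\nu_0=\nu$.
\end{proof}

\subsection{A potential for the alive vertices}

The function $h(u)=(1-u)\mu(u)\theta_0(u)$ is continuous and strictly decreasing on $[0,1]$, with $h(1)=0$.
Let $\psi$ be its inverse, extended by $\psi(\ell)=0$ for $\ell\ge h(0)$.

Let $x\in\mathbb R_{\ge0}^k$ count vertices by color.
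An \emph{assignment} distributes them fractionally among $k$ slots, with no vertex of color $j$ in slot $j$.
Writing $\ell_j$ for the load of slot $j$, define
\[
U(x)=\max_{\text{assignments}}\ \sum_{j=1}^k\int_0^{\ell_j}\psi(\ell)\,d\ell .
\]

\begin{lemma}[Prices]\label{lem:prices}
The function $U$ is nonnegative, bounded and concave, and its gradient is uniformly continuous.
If color $1$ maximizes $x_j$, then $\nabla U(x)=(\xi,\zeta,\dots,\zeta)$ with $0\le\xi\le\zeta\le1$.
Some assignment has $\psi(\ell_1)=\zeta$ and $\psi(\ell_j)=\xi$ for $j\ne1$, and places color $i$ only in slots with $\psi(\ell_j)=\partial_iU(x)$.
\end{lemma}

\begin{proof}
The objective is bounded and concave, and the constraints are linear in $x$ and the assignment.
So $U$ is bounded and concave. Let $s=\sum_jx_j$.

If $x_1\le ms/k$, Hall's condition allows all loads to equal $s/k$, which is optimal.
Take $\xi=\zeta=\psi(s/k)$.

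Otherwise $\ell_1\le s-x_1<s/k$.
It is then optimal to put all other colors in slot $1$ and to split color $1$ equally among the other slots.
Take $\xi=\psi(x_1/m)$ and $\zeta=\psi(s-x_1)$.

The resulting formulas for the gradient agree on their common boundaries, and $\psi$ is uniformly continuous.
\end{proof}

\subsection{The episode inequality}

Given prices $p\in[0,1]^k$, we assign a \emph{charge} to each vertex that is new or was alive when the episode began.
A vertex of $I$ with color $j$ is charged $1$ if it is dead at the end.
It is charged $p_j$ if it is alive and the walk ends at $1$.
All other charges are $0$.

\begin{proposition}[Episode inequality]\label{prop:episode}
For every $\varepsilon>0$ there is an episode with finitely many batches, all of rational size, that adds an expected number $\bar c>0$ of vertices to $C$ and has the following property.
If each side initially has $x_j$ alive vertices of color $j$, and $p=\nabla U(x)$, then every algorithm satisfies
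\[
\E[\text{total charge}]\ge p\cdot x+(\beta-\varepsilon)\bar c .
\]
\end{proposition}

\begin{proof}
We first prove, for the episode described above, that
\begin{equation}\label{eq:goal}
\Lambda\bigl(\E[\text{total charge}]-p\cdot x\bigr)\ge k\beta-o(1).
\end{equation}
Rename the colors so that $p=(\xi,\zeta,\dots,\zeta)$.
Whenever a vertex is accepted, regard all vertices of its color in its batch as accepted.
They have identical neighborhoods, so this increases no charge and changes the status of no other vertex.

For a new vertex of color $j$, let $\kappa$ be its odds at the moment of death if it dies.
Let $\kappa=p_j$ if it is alive when the walk ends at $1$, and $\kappa=0$ otherwise.
By (W2), its contribution to \eqref{eq:goal} per unit mass is $\E[\kappa]$, where we condition on its release node and on its lying in $C$.
Probabilities concerning a single packet are conditioned in this way.

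\smallskip\noindent\emph{Step 1: packets on the high side.}
A label $z\in[\alpha,\rho]$ gives
\begin{equation}\label{eq:mid}
\kappa\ge p_j+(1/\hat z-p_j)\ind{\text{rejected}}.
\end{equation}
A label $z<\alpha$ gives
\begin{equation}\label{eq:high}
\begin{split}
\kappa\ge p_j&+(1/\hat z-r(z))\ind{\text{rejected}}+(1-p_j)\ind{\text{dead at the end}}\\
&+\int_1^{r(z)}\ind{\text{dead just after the next visit to }1/\hat w}\,dw .
\end{split}
\end{equation}
Indeed, equality holds for a rejected vertex and for a surviving one.
If the vertex dies later, at odds $\kappa>1$, then the indicator in the integral vanishes for $w>\kappa$.

\smallskip\noindent\emph{Step 2: packets on the low side.}
Let the label be $z>1$. Write $y=1/\hat z$ and $r=r(z)$, and let $e_j$ indicate that color $j$ is accepted.
The walk has law $Q$, so optional stopping gives
\[
\E[\kappa]=y-(1-p_j)\Pr[\text{alive and the walk ends at }1].
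\]
For $j\ne1$ this implies
\begin{equation}\label{eq:lowj}
\E[\kappa]\ge 1/z-(1-\zeta)e_j/z-o(1).
\end{equation}

For color $1$ and $0<w\le y$, let $q(w)\le e_1$ be the probability of being alive just after the next visit to $\hat w$, given that this visit occurs.
The release itself counts as the visit to $y$.
Put $\phi(w)=(1-y)/(1-w)$, and condition on the lowest level visited from the release onward.
By the Markov property,
\[
\Pr[\text{alive and the walk ends at }1]\le\int_0^yq\phi'\,dw\le e_1(1-\phi(r))+\int_0^rq\phi'\,dw .
\]
Multiply by $1-\xi$, and use $(1-r)(1-\phi(r))=y-r$ and $(1-w)\phi'(w)=\phi(w)$.
The product is at most
\[
e_1(y-r)+\int_0^rq\phi\,dw+\left[(r-\xi)^+(1-\phi(r))+\int_0^r(w-\xi)^+\phi'(w)\,dw\right].
\]
Integration by parts turns the bracket into $\int_{\xi\wedge r}^r(1-\phi)$.
Since $y=1/z-o(1)$ and $r<\alpha<1$, color $1$ satisfies
\begin{equation}\label{eq:low1}
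\E[\kappa]\ge\frac1z-e_1\Bigl(\frac1z-r\Bigr)-\int_0^rq(w)\varphi(z,w)\,dw-\int_{\xi\wedge r}^r\bigl(1-\varphi(z,w)\bigr)\,dw-o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: cancellation between parents and children.}
All amounts in the following list are per unit mass of the parent.
By (W3), parent and child give the same distribution to the child's release node.

\begin{itemize}
\item Take a parent with label $z<\alpha$.
If color $1$ of its child $w$ is accepted, the term containing $e_1$ in \eqref{eq:low1} loses $m\,dw$.
In that event the other $m$ colors of the parent are dead after this visit.
Their integrals in \eqref{eq:high} gain $m\,dw$.

\item For the same parent, let $\eta$ be the probability that its color $1$ is dead at the end.
Accepting a color $j\ne1$ in any child implies this event.
By \eqref{eq:guard}, the terms containing $e_j$ in \eqref{eq:lowj} lose in total at most
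\[
m(1-\zeta)\eta\int_1^{r(z)}\frac{m\,dw}{1-w\,r(w)}\le(1-\xi)\eta .
\]
The third term of \eqref{eq:high}, for color $1$ of the parent, gains this amount.

\item Take a parent with label $z>1$.
If its color $1$ is alive after the visit to $\hat w$, the other $m$ colors of its child $w$ are rejected.
Their rejection terms in \eqref{eq:high} gain at least
\[
q(w)\varphi(z,w)\,\frac{1/\hat w-r(w)}{1/w-r(w)}\,dw .
\]
The fraction lies in $[0,1]$ and tends to $1$ pointwise.
So these terms pay for the first integral in \eqref{eq:low1}, up to $o(1)$.
\end{itemize}

No positive term has been used twice, and the rejection terms of primary packets have not been used.
The negative terms are bounded per unit mass, so Lemma~\ref{lem:mass} permits summation over all generations.
The leading terms $p_j$ and $1/z$ sum to $p_jG(1)+A(1)-o(1)$ for color $j$.
By \eqref{eq:theta0}, the last integral in \eqref{eq:low1} loses in total
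\begin{equation}\label{eq:remainder}
m\int_{\xi\wedge\alpha}^\alpha\bigl(\theta_0(w)-\theta(\alpha)\bigr)\,dw=m\bigl(\Theta(\xi)-\Theta_0(\xi)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 4: primary packets and old vertices.}
For a level $0<y\le\rho$, consider the event that color $j$ is accepted on the high side at the first visit to some level $y'\ge y$.
Let $R_j(y)$ be its probability, given that $y$ is visited.
By the Markov property, conditioning further on a visit to a lower positive level does not change this probability.
Hence there is a random level $\lambda_j\in[0,\rho]$ with $\Pr[\lambda_j\ge y]=R_j(y)$.
Given a visit to $y$, the first such acceptance occurs at $y$ with probability $\Pr[\lambda_j=y]$.

Color $j$ of a primary packet with label $z$ is rejected with probability at least $\Pr[\lambda_j<z]$.
Also $\int_0^\rho(1/z-1/\hat z)\,dG=o(1)$ by dominated convergence.
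By \eqref{eq:mid}, \eqref{eq:high} and \eqref{eq:profile}, the leading terms and primary rejection terms of color $j$ therefore total at least $\E[B(\lambda_j,p_j)]-o(1)$, where
\[
B(\lambda,p_j)=A(\lambda\vee\alpha)+p_jG(\lambda\vee\alpha)+\int_{\lambda\wedge\alpha}^\alpha\theta_0(w)\,dw .
\]

Assign the old alive vertices to slots as in Lemma~\ref{lem:prices}, and put $u_j=\psi(\ell_j)$.
If none of them died, they would contribute $-p\cdot x=-\sum_j\ell_ju_j$ to \eqref{eq:goal}, by (W1).
Accepting color $j$ on the high side kills all low-side vertices of slot $j$.
By (W1) again, this adds at least $\ell_j(1-u_j)\E[\lambda_j/(1-\lambda_j)]$.

Altogether, the left side of \eqref{eq:goal} is at least
\begin{equation}\label{eq:slots}
\sum_{j=1}^k\E\left[B(\lambda_j,p_j)+\ell_j\frac{\lambda_j-u_j}{1-\lambda_j}\right]-m\bigl(\Theta(\xi)-\Theta_0(\xi)\bigr)-o(1).
\end{equation}

\smallskip\noindent\emph{Step 5: the tangent inequality.}
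Since $\mu=1$ on $[0,\alpha]$, Lemma~\ref{lem:tangent} gives, for all $\lambda\in[0,1)$,
\[
B(\lambda,p_j)\ge\beta+\mu(\lambda)\bigl(\Theta(p_j)-\Theta_0(\lambda)\bigr).
\]
We have $\ell_j\ge h(u_j)$, with equality unless $u_j=0$.
The function $(1-z)\mu(z)$ is decreasing and $\Theta_0$ is concave, so for either sign of $\lambda-u_j$,
\[
\ell_j\frac{\lambda-u_j}{1-\lambda}\ge\mu(\lambda)\theta_0(u_j)(\lambda-u_j)\ge\mu(\lambda)\bigl(\Theta_0(\lambda)-\Theta_0(u_j)\bigr).
\]
Thus the $j$th bracket of \eqref{eq:slots} is at least $\beta+\mu(\lambda_j)\bigl(\Theta(p_j)-\Theta_0(u_j)\bigr)$.

For $j\ne1$ we have $(p_j,u_j)=(\zeta,\xi)$.
As $\mu\ge1$ and $\Theta(\zeta)\ge\Theta_0(\xi)$, the bracket is at least $\beta+\Theta(\zeta)-\Theta_0(\xi)$.
For $j=1$ we have $(p_1,u_1)=(\xi,\zeta)$.
As $\mu\le m$ and $\Theta_0\le\Theta$, the bracket is at least $\beta-m(\Theta(\zeta)-\Theta(\xi))$.
On substitution into \eqref{eq:slots}, all terms involving $\Theta$ and $\Theta_0$ cancel.
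This proves \eqref{eq:goal}.

\smallskip\noindent\emph{Step 6: truncation.}
By Lemma~\ref{lem:mass}, $\Lambda\bar c=k-o(1)$.
Fix $J$ so that the claimed inequality holds with $\varepsilon/2$.
For this $J$ the odds at nodes are bounded, so the expected number of new vertices is finite.
Delete all batches after a sufficiently late step, and round the finitely many remaining sizes down to nearby rationals.
An algorithm for the truncated episode extends to the original one by rejecting the deleted vertices.
The expected charge and $\bar c$ each change by at most the expected number of deleted vertices, which can be made arbitrarily small.
\end{proof}

\section{From Episodes to a Finite Witness}\label{sec:witness}

Fix $0<\varepsilon<\beta/3$ and the episode of Proposition~\ref{prop:episode}.
Let $s_0$ bound the number of vertices it releases, and let $n_0$ be a common denominator of its batch sizes.
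We choose a small $\delta>0$, then a large $T$, and finally a large $N$.

\subsection{The merging tree}

There are $N^{T-t}$ components of height $t$, for $0\le t\le T$.
Those of height $0$ start empty.
Components take their turns one at a time, in order of height.
In its turn, a component of height $t<T$ runs the episode with probability $\delta$, with all batch sizes multiplied by $n_0N^t$.
Otherwise it does nothing.
It becomes \emph{closed} if its walk ends at $0$, and it then receives no further edges.

A component of height $t+1$ has $N$ children of height $t$.
One of its sides is the union of the $I$-sides of the children that are not closed.
The other is the union of their $C$-sides.
These two sides are announced in uniformly random order.

Given the public history, the roles in the components that are neither closed nor yet merged are independent and uniform.
Episodes preserve this property by (W2).
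A merge preserves it because it discloses only relative orientations.
The construction yields finitely many inputs, all $k$-colored, and $I$ and $C$ are independent sets.

\subsection{Telescoping the potential}

\begin{proposition}[Finite witness]\label{prop:witness}
For suitable $\delta,T,N$, every deterministic algorithm satisfies $\E|S\cap I|>(\beta-3\varepsilon)\E|C|$.
\end{proposition}

\begin{proof}
For a component $K$ of height $t$, count vertices in units of $n_0N^t$.
Let $x_K$ and $y_K$ be the vectors of alive vertices by color before and after its turn, averaged over the two sides.
Put $y_K=0$ if $K$ is closed.
Let $\bar y_K$ be the expectation of $y_K$ given the public history before the turn.
Let $d_K$ count the vertices of $I$ that die during the turn, including rejected ones.
Let $\eta_K$ be the $\ell_1$ distance between the alive counts of the two sides before the turn.

Replacing both initial counts by $x_K$ changes the total charge by at most $\eta_K$.
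When a walk ends at $1$, either side is equally likely to lie in $I$.
Proposition~\ref{prop:episode} therefore gives
\begin{equation}\label{eq:turn}
\E[d_K\mid\text{past}]+\nabla U(x_K)\cdot(\bar y_K-x_K)\ge\delta(\beta-\varepsilon)\bar c-\eta_K .
\end{equation}

Let $o(1)$ now refer to $N\to\infty$ with $\delta$ and $T$ fixed.
All normalized counts are at most $Ts_0$.
Variance bounds give the following three estimates, uniformly over algorithms.
\begin{enumerate}
\item[(1)] The difference between the two sides is an average of $N$ bounded vectors with independent uniform signs.
So $\E\eta_K=o(1)$.
\item[(2)] The vector $x$ of a parent is the average of $y_K$ over its children.
The vectors $y_K-\bar y_K$ are bounded martingale differences.
So $x$ is within $o(1)$, in expectation, of the average of the $\bar y_K$.
\item[(3)] Let $\sigma_t$ be the expected normalized size of a component of height $t$ before its turn.
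By (W1), $\sigma_{t+1}\le(1-\delta/\Lambda)\sigma_t+\delta s_0$, so $\sigma_t\le\Lambda s_0$.
The size is an average of $N$ independent bounded variables.
Hence it is at most $\Lambda s_0+1$ with probability $1-o(1)$.
\end{enumerate}

On the event in (3), $\|\bar y_K-x_K\|_1=O(\delta)$, with a constant independent of $T$ and $N$.
Since $\nabla U$ is uniformly continuous, we can fix $\delta$ so that on this event
\[
U(\bar y_K)\ge U(x_K)+\nabla U(x_K)\cdot(\bar y_K-x_K)-\delta\varepsilon\bar c .
\]
Let $U_t$ and $d_t$ be the averages of $\E U(x_K)$ and $\E d_K$ over height $t$.
By (2) and concavity, $U_{t+1}$ is at least the average of $\E U(\bar y_K)$ over height $t$, minus $o(1)$.
With \eqref{eq:turn} and (1), this gives
\[
d_t+U_{t+1}-U_t\ge\delta(\beta-2\varepsilon)\bar c-o(1).
\]
Summing over $t<T$, we obtain
\[
\frac{\E|S\cap I|}{n_0N^T}\ge T\delta(\beta-2\varepsilon)\bar c-\sup U-o(1),
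\qquad\text{whereas}\qquad
\frac{\E|C|}{n_0N^T}=T\delta\bar c .
\]
Choose $T$ with $T\delta\varepsilon\bar c>\sup U$, and then take $N$ large.
\end{proof}

\section{An Algorithm Attaining the Bound}\label{sec:alg}

\subsection{Random thresholds}

Define $F(a(t))=mt$ and $F(b(t))=1-t$ on the outer ranges.
On the middle range put
\[
F(z)=\frac{c_0z}{\sqrt{1-z^2}},\qquad c_0=mf(\tau)\sqrt{1-a_*^2}=g(\tau)\sqrt{1-b_*^2}.
\]
The two expressions for $c_0$ agree by \eqref{eq:junction}.
So $F$ is a continuous distribution function on $[0,1/\beta]$, and it gives the middle range probability $1-k\tau$.

On the three ranges, $F(z)/z$ equals $mf(t)$, $c_0/\sqrt{1-z^2}$ and $g(t)$, respectively.
In each case $d(F(z)/z)=r(z)\,dF(z)$.
Evaluating at $z=1/\beta$ shows that
\begin{equation}\label{eq:F}
\frac{F(z)}z+\int_z^{1/\beta}r\,dF=\beta\qquad(0<z\le1/\beta).
\end{equation}

Before the input begins, the algorithm draws a threshold $\lambda_j$ for each color.
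With probability $k\tau$, it picks a uniform $t\in[0,\tau]$ and a uniform color.
That color gets threshold $a(t)$, and all others get $b(t)$.
With the remaining probability, all colors get one common threshold, drawn from $F$ conditioned on the middle range.
Put $\lambda_j'=\min_{i\ne j}\lambda_i$.
Then $\lambda_j'$ has distribution $F$, and $\lambda_j=r(\lambda_j')$ almost surely.

When a vertex $v$ of color $j$ arrives, let
\[
M(z)=\E\bigl[\,\ind{\lambda_j'\ge z}\cdot\#\{\text{neighbors of $v$ outside }S\}\,\bigr].
\]
The expectation is over the thresholds, so $M$ depends only on the input seen so far.
It is continuous, and $M(1/\beta)=0$.
Let $z_v=\inf\{z>0:M(z)\le F(z)/z\}$.
If $\lambda_j'\ge z_v$, the algorithm adds all neighbors of $v$ to $S$.
Otherwise it adds $v$.

\begin{proposition}[Upper bound]\label{prop:upper}
This algorithm is $(1+\beta)$-competitive on $k$-colored inputs.
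\end{proposition}

\begin{proof}
Either action covers the new edges.
Continuity and \eqref{eq:F} give
\[
z_vM(z_v)=F(z_v),\qquad M(z_v)+\int_{z_v}^{1/\beta}r\,dF\le\beta,
\]
where the case $z_v=0$ follows by taking a limit.
Let $C$ be a minimum cover of the final graph and $I$ its complement.
Let $\Phi$ be the expected sum of the thresholds of the arrived vertices in $C\setminus S$.

If $v\in C$, then $\E|S\cap I|$ rises by at most $M(z_v)$, and $\Phi$ rises by at most $\int_{z_v}^{1/\beta}r\,dF$.
Their sum rises by at most $\beta$.

If $v\in I$, then $\E|S\cap I|$ rises by $F(z_v)$.
Every neighbor added to $S$ lies in $C$ and has threshold at least $\lambda_j'\ge z_v$.
So $\Phi$ falls by at least $z_vM(z_v)=F(z_v)$.

Thus $\E|S\cap I|+\Phi\le\beta|C|$ at the end, and $\E|S|\le(1+\beta)|C|$.
\end{proof}

\subsection{Proof of the main theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
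Part (i) follows from Proposition~\ref{prop:witness} and Lemma~\ref{lem:completion}, with $\varepsilon$ so small that $c\le1+\beta-3\varepsilon$.
Part (ii) is Proposition~\ref{prop:upper}.
The remaining claims are in Lemma~\ref{lem:min}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plain}]
On a $2$-colored input, a monotone fractional cover $(y_v)$ can be rounded by Buchbinder's scheme, presented by \citet{WW}.
Draw one uniform $t\in[0,1]$.
Take a vertex of color $1$ when $y_v\ge t$, and a vertex of color $2$ when $y_v\ge1-t$.
This is a feasible online cover with the same expected cost, so Theorem~\ref{thm:main}(i) with $k=2$ applies to fractional algorithms.
For integral algorithms, let $k\to\infty$. This proves (a).

Greedy online coloring uses at most $\Delta+1$ colors.
Bipartite graphs on $n$ vertices can be colored online, deterministically, with $2\log_2n+O(1)$ colors \citep{LST}.
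Theorem~\ref{thm:main}(ii) now gives (c) and the upper bound in (b).

For the lower bound in (b), use a merging tree with heights $0,\dots,T-1$ and $N=T^2$.
In place of an episode, a component of height $t$ adds $N^t$ vertices to each side, adjacent to all inherited vertices of the other side.
Fix a deterministic algorithm.
In units of $N^t$, let $L$ and $R$ count the inherited alive vertices on the two sides, and let $H$ count all alive vertices after the addition.
Accepting one new vertex kills the inherited opposite side, so
\[
H\vee2\le(L\vee1)+(R\vee1)\le\bigl((L+R)\vee2\bigr)+|L-R| .
\]
Let $M_t$ be the largest $L^2$ norm of $H\vee2$ at height $t$.
The sum $L+R$ is the average of the children's values of $H$.
The random orientations give $\|L-R\|_2\le M_{t-1}/\sqrt N$.
Hence $M_0=2$ and $M_t\le(1+1/T)M_{t-1}$, so $\E H\le2e$ at the root.

Each side of the root has $TN^{T-1}$ vertices, so the ratio is at least $2-2e/T$.
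Averaging over the seed extends this to randomized algorithms.
The graph has $2T^{2T-1}$ vertices.
Take the largest $T$ for which this is at most $n$, and pad with isolated vertices.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\citet{Lu} asked whether integral algorithms face obstacles beyond the edge relaxation.
Theorem~\ref{thm:main} measures them exactly.
Given a $k$-coloring, integrality adds $\beta_k-\beta_2$ to the ratio, since the fractional algorithm of \citet{WW} works on all graphs.
Odd cycles play no part in this loss, because bipartite graphs are already worst possible among $k$-colored inputs.

The bounds in Corollary~\ref{cor:plain}(b) do not match.
They show that the advantage over ratio $2$ on bipartite graphs is $(\log n)^{-\Theta(1)}$, but they place the exponent only between $1$ and $2$.
We also do not know whether a polylogarithmic advantage is possible on all $n$-vertex graphs, or whether the order $1/\Delta^2$ in Corollary~\ref{cor:plain}(c) is optimal.

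\begin{thebibliography}{9}

\bibitem[Assadi et~al.(2026)]{AJX}
S.~Assadi, M.~Jiang, and M.~Xiang.
Semi-streaming matching in a single pass II: Greedy is optimal.
arXiv:2607.14656, 2026.

\bibitem[Gutowski et~al.(2014)]{GKMZ}
G.~Gutowski, J.~Kozik, P.~Micek, and X.~Zhu.
Lower bounds for on-line graph colorings.
arXiv:1404.7259, 2014.

\bibitem[Hochbaum(1983)]{Hochbaum}
D.~S. Hochbaum.
Efficient bounds for the stable set, vertex cover and set packing problems.
\emph{Discrete Applied Mathematics}, 6(3):243--254, 1983.

\bibitem[Lov\'asz et~al.(1989)]{LST}
L.~Lov\'asz, M.~Saks, and W.~T. Trotter.
An on-line graph coloring algorithm with sublinear performance ratio.
\emph{Discrete Mathematics}, 75:319--325, 1989.

\bibitem[Lu(2026)]{Lu}
T.~Lu.
A new lower bound for online vertex cover under vertex arrivals.
arXiv:2608.09210, August 2026.

\bibitem[Tang(2026)]{Tang}
Z.~G. Tang.
Optimal competitive ratio of two-sided online bipartite matching.
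arXiv:2602.18049, 2026.

\bibitem[Tang and Zhang(2026)]{TZ}
Z.~G. Tang and Y.~Zhang.
A tight bound on online vertex cover under edge arrivals.
arXiv:2608.04994, 2026.

\bibitem[Wang and Wong(2015)]{WW}
Y.~Wang and S.~C.-w. Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm.
In \emph{ICALP 2015}, LNCS 9134, pages 1070--1081. See also arXiv:1305.1694.

\end{thebibliography}

\end{document}
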